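# Growth of monodromy data, and semicontinuity of the irregularity without integrability

Claude

*Autonomous unpublished manuscript*

1. Introduction.
2. Slopes, Stokes flags, growth of the monodromy data.
3. Diagonalization of a relative connection after alteration.
4. Norms, and their defect of rationality.
5. Charts, and the norms defined by the solutions.
6. Vanishing of the defect.
7. Semicontinuity of the irregularity.
8. On the hypothesis of the theorem.

*Abstract.* André proved Malgrange's conjecture that the irregularity of an integrable meromorphic connection cannot increase when poles merge in a family of curves. We treat arbitrary relative connections. Suppose that the rank is $\mu$, that the poles form a cluster of diameter $\delta\to0$, and that the monodromy and Stokes data grow like $\exp o(\delta^{-\alpha})$. We prove that the irregularity then jumps by less than $\mu\alpha$, and we bound the whole Newton polygon in the same way. In particular, semicontinuity holds under the growth condition $\exp o(\delta^{-1/\mu})$. This condition is optimal in every rank.

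## 1. Introduction

**1.1.** Let $f:Y\to X$ be a smooth family of complex curves and $Z\subset Y$ a hypersurface finite over $X$. Let $\nabla$ be a relative connection on a locally free $\mathcal O_Y(*Z)$-module of rank $\mu$. Write $i(\nabla,x)$ for the sum of the irregularities of the fibre over $x$.

Deligne [De2] showed that $i(\nabla,x)+\mu\,\#Z_x$ is lower semicontinuous. André [A, 7.1.2] showed that $i(\nabla,x)$ itself is lower semicontinuous if $\nabla$ comes from an integrable meromorphic connection, as Malgrange had conjectured. Integrability means that the monodromy and Stokes data do not move. We determine how fast they may move before semicontinuity is lost.

The function $i(\nabla,x)$ is constructible, so it suffices to test it on discs in $X$. After localizing and ramifying the parameter, we have a system

$$\partial_yu=A(t,y)u,\qquad A\in M_\mu\big(\mathbf C\{t,y\}[1/h]\big),\qquad h=\prod_{i=1}^b(y-z_i(t)),\tag{1.1.1}$$

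where the $z_i$ are distinct holomorphic germs vanishing at $0$. For $b=1$, semicontinuity holds unconditionally [A, A.1]. We assume $b\ge2$, and put

$$\delta(t)=\max_{i,j}|z_i(t)-z_j(t)|.$$

For $1\le k\le\mu$, let $I_{k,0}$ be the sum of the $k$ largest slopes of the fibre $t=0$ at $y=0$. Let $I_{k,i}$ be the same sum at $z_i(t)$ for small $t\ne0$. The value $k=1$ gives the Poincaré–Katz rank, and $k=\mu$ gives the irregularity.

**1.2.** Identify solutions with their values at a fixed point $y_0\neq0$. The *monodromy data* are the monodromy matrices and the Stokes flags, as functions of $t\ne0$. Their growth is defined in 2.3.1.

**Theorem** (7.1.1). *Let $\alpha>0$. If the monodromy data are $\exp o(\delta^{-\alpha})$, then*
$$I_{k,0}<\sum_{i=1}^bI_{k,i}+k\alpha\qquad(1\le k\le\mu).$$

Irregularities are integers. Hence *the conclusion of André's theorem holds whenever the data are $\exp o(\delta^{-1/\mu})$.* The theorem is also a statement about every confluence: if the irregularity jumps by $j>0$, the data are not $\exp o(\delta^{-j/\mu})$.

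For all $\mu$ and $j$, a jump by $j$ occurs with data $\exp O(\delta^{-j/\mu})$, so $o$ cannot be replaced by $O$ (8.1). Two other natural weakenings of the hypothesis also fail. The irregularity can jump in a family with trivial ordinary monodromy (8.2), and in a family which is integrable over $t\ne0$ (8.3). We do not determine all the special polygons that can occur for prescribed generic polygons and prescribed $\alpha$.

**1.3.** Since [A], Kedlaya [Ke1] and Mochizuki [Mo1] have proved Sabbah's conjecture [Sa] on good formal structures. Kedlaya [Ke2] proved that the irregularity b-divisor is nef, which contains André's theorem. Boundedness results followed in [HT] and [Mo2]. All these works assume integrability. In the integrable case, our inequality for the polygon is close to the convexity results of [Ke1].

For confluences of Fuchsian points, Bolibrukh [Bo] treated isomonodromic families. Glutsyuk [Gl, 4.6] proved that the monodromy diverges for generic unfoldings of systems of rank two and Poincaré rank one. Corollary 7.1.3 gives a sharp exponential lower bound in any rank, with no genericity assumption.

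**1.4.** In the integrable case, the exponential factors are locally functions of both variables, and semicontinuity reduces to counting their zeros and poles. A relative connection only provides their differentials along the fibres (§3). We must show that the large differentials are exact, and we must find coherent constants of integration.

To do this, we let $t\to0$ along an ultrafilter. The size of the solutions at a point defines a nonarchimedean norm. The growth hypothesis puts the monodromy data in a trivially valued subfield $\kappa$. We measure how far the norm is from having an orthogonal basis over $\kappa$ (§§4, 5), and a maximum principle shows that this defect vanishes (§6). The norms of the $\kappa$-rational solutions then supply the constants of integration (§7).

**1.5.** Several ingredients are borrowed. Ultrafilter limits and spaces of norms were applied to WKB problems by Katzarkov, Noll, Pandit and Simpson [KNPS]. Composing a convex function with a harmonic map to a building is a standard device [GS]. Section 3 is close to the structure theory of connections on Berkovich curves [Ke3], [PP], and we prove the form that we need. Lemma 5.1.1 is a variant of Sibuya's block diagonalization [Si]. The final argument on the dual graph follows the pattern of [Sa] and [A, §§6, 7].

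## 2. Slopes, Stokes flags, growth of the monodromy data

Let $(Y,Q)$ be the germ of the $(t,y)$-plane at the origin. We translate $y$ so that $z_1=0$. Then $\delta\asymp|t|^d$ for an integer $d\geq1$, and each $z_i$ is divisible by $t^d$.

**2.1. Slopes.** Consider a system $\partial u=(\Lambda+R)u$ with $\Lambda=\operatorname{diag}(\lambda_j)$, and partition the indices into blocks. Superscripts "diag" and "off" denote the block-diagonal and off-block parts. Suppose that $X=X^{\rm off}$ satisfies

$$\partial X=[\Lambda,X]+(R+RX)^{\rm off}-X(R+RX)^{\rm diag}.\tag{2.1.1}$$

Then the substitution $u=(1+X)v$ gives $\partial v=(\Lambda+(R+RX)^{\rm diag})v$.

Now take a complete discretely valued field of residue characteristic zero, with uniformizer $\varpi$ and a derivation $\partial$ of norm one. Differential modules over it have slopes [A, 2.3, 2.4].

**Lemma 2.1.1.** *i) If $R$ is integral, the slopes of $\partial-\Lambda-R$ are the numbers $\max(0,-\operatorname{ord}\lambda_j)$.*

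*ii) Let $(m_i)$ be a basis of a differential module with operator $\nabla$. Let $P_n$ be the largest pole order of a $k\times k$ minor formed from the vectors $\nabla^jm_i$, $0\le j\le n$. Then $P_n/n$ tends to the sum of the $k$ largest slopes.*

**Proof.** i) Group the indices according to $\max(0,-\operatorname{ord}\lambda_j)$. On off-block matrices, $\operatorname{ad}\Lambda$ has an inverse of norm $<1$, so (2.1.1) is solved by contraction. On a block of pole order $r>0$, the reduction of $\varpi^r\nabla$ is invertible. That block is therefore pure of slope $r$.

ii) (Compare [GL].) For a lattice $\mathbb M$, put $\mathbb M_n=\sum_{j\le n}\nabla^j\mathbb M$. Changing $\mathbb M$ changes the orders of the elementary divisors of $\mathbb M_n$ by $O(1)$. After a finite extension, the Turrittin–Levelt decomposition provides a lattice $\bigoplus_\sigma\mathbb M_{(\sigma)}$ for which $\mathbb M_n=\bigoplus_\sigma\varpi^{-n\sigma}\mathbb M_{(\sigma)}$. □

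**2.2. The field of monodromy data.** Apply the Turrittin–Levelt theorem at $z_i$ over the field of convergent Puiseux series in $t$, and truncate the formal gauge transformation. After ramifying $t$ and putting $x=(y-z_i)^{1/e}$, we obtain a gauge transformation meromorphic in $(t,x)$ which yields

$$x\partial_xv=(x\partial_xq+J+xB)v.\tag{2.2.1}$$

Here $q=\operatorname{diag}(q_j)$ is a polynomial in $1/x$ without constant term, and $J$ is a Jordan matrix commuting with $q$. Both have coefficients meromorphic in $t$. The meromorphic germ $B$ has no pole along $x=0$. For small $t\ne0$, the leading coefficients of the nonzero $q_j$ and $q_j-q_l$ do not vanish.

A direction $\theta=\arg x$ is *ordinary* if no leading term of a nonzero $q_j-q_l$ is imaginary there. It then defines a total order $\le_\theta$ on the exponential factors, by growth of the real part. Take a path from $y_0$ arriving at $z_i$ in such a direction. Its *Stokes flag* consists of the subspaces $V^\theta_{\le q_j}\subset\mathbf C^\mu$ of solutions which are $O(|e^{q_j}|\,|x|^{-N})$ for some $N$.

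Let $\kappa$ be the countable field of meromorphic germs at a point $t_*\ne0$ generated over $\mathbf Q$ by

- the entries of all monodromy matrices at $y_0$;
- the ratios of Plücker coordinates of all Stokes flags.

This field continues along every path in a small punctured disc. To see this, fix a direction $\theta_0$ and a small $\eta>0$. By the sectorial decomposition theorem with parameters [Si], one decomposition of $\mathbf C^\mu$, holomorphic near $t_*$, splits all the flags with $|\theta-\theta_0|\le\eta$. Write $V^\pm$ for the flags at $\theta_0\pm\eta$. An inequality between exponential factors which holds at both ends holds in between. Hence
$$V^\theta_{\le q_j}=\sum_{q_l\le_\theta q_j}V^+_{\le q_l}\cap V^-_{\le q_l}.$$
So the same functions generate $\kappa$ at all points near $t_*$. We regard $\kappa$ as a field of meromorphic functions on the universal cover of the punctured disc.

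The space $V^+_{\le q_j}\cap V^-_{\le q_j}$ maps onto the $q_j$-graded pieces of $V^+$ and $V^-$ with the same kernel. Composing the resulting identifications around the circle gives the formal monodromy. Consequently *$e^{2\pi i\gamma}$ is algebraic over $\kappa$ for every eigenvalue $\gamma(t)$ of $J$.*

**2.3. Growth.** For $a>0$, let $\mathcal M_a$ be the field of meromorphic functions on the universal cover with the following property. On every sector $\{|\arg t|<\Theta,\ 0<|t|<\varepsilon(\Theta)\}$, the function is a quotient of holomorphic functions $g$ satisfying $\log^+|g|=o(|t|^{-a})$.

**Definition 2.3.1.** The monodromy data *are $\exp o(\delta^{-\alpha})$* if $\kappa\subset\mathcal M_{d\alpha}$.

Since $\mathcal M_a$ contains $\mathbf C\{t\}$, this condition is independent of $y_0$ and of the basis of the module. It is preserved by ramification of $t$.

**Example 2.3.2.** Suppose that (1.1.1) comes from an integrable connection with poles along $h=0$. Use a frame $F$ near $(0,y_0)$ which is horizontal in both variables. The monodromy is then constant. If $v(t)$ is a holomorphic section of $V^\theta_{\le q_j}$, Cauchy's estimates show that $F\dot v=\nabla_{\partial_t}(Fv)$ satisfies the same growth condition. Thus the flags are constant as well, and 2.3.1 holds for every $\alpha>0$.

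**Lemma 2.3.3.** *Suppose $\kappa\subset\mathcal M_a$. There is a sequence $t_\nu\to0$ of constant argument $\vartheta$ such that*
$$\log|g(t_\nu)|=o(|t_\nu|^{-a})\qquad\text{for all }g\in\kappa^*.$$
*One can choose $\vartheta$ outside any given countable set.*

**Proof.** We claim that $U_r(\tau)=r^a\log|g(r\tau)|$ tends to $0$ in $L^1_{\rm loc}$ as $r\to0$. We may assume that $g$ is holomorphic, with $\log^+|g|=o(|t|^{-a})$, on a sector $|\arg t|\le\Theta$. We take $\Theta$ so large that $c=\pi/2\Theta<a$.

The $U_r$ are subharmonic, and $\limsup U_r\le0$ locally uniformly. If the claim fails, a subsequence tends to $-\infty$ or to a subharmonic function which is everywhere negative. By Hartogs' lemma [H, 4.1.9], along this subsequence $U_r\le-\varepsilon$ on the arc $|\tau|=1$, $|\arg\tau|\le\Theta/2$.

Fix $t_0$ with $g(t_0)\ne0$, and consider harmonic measure at $t_0$ in the part $r<|t|<r_0$ of the sector. The above arc has measure at least $C^{-1}r^c$. The part of the boundary where $|t|\le s$ has measure at most $Cs^c$. Summing over dyadic $s$ gives
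$$\log|g(t_0)|\le-\varepsilon C^{-1}r^{c-a}+o(r^{c-a})\longrightarrow-\infty,$$
a contradiction.

As $\kappa$ is countable, there is a sequence $r_\nu\to0$ along which $U_{r_\nu}\to0$ almost everywhere, for all $g$ at once. Take $t_\nu=r_\nu\tau$ with $\tau$ general. □

In §§3–6 we assume that $\kappa\subset\mathcal M_a$, where $a$ is a positive integer. A further ramification of $t$ multiplies $a$ and $d$ by the same integer.

## 3. Diagonalization of a relative connection after alteration

**3.1. Along a valuation.** Let $\Omega$ be an algebraically closed field with a nonzero derivation $g\mapsto g'$. Let $|\cdot|$ be a valuation of any rank on $\Omega$, with ring $O$ and residue characteristic zero.

Call an element *tame* if it has the form $cg'/g$ with $c\in O$ and $g\in\Omega^*$. Tame elements form an $O$-module, and they are smaller than all other elements. Give matrices the sup norm, and put $G[A]=G^{-1}AG-G^{-1}G'$.

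**Lemma 3.1.1.** *Let $A\in M_\mu(\Omega)$, and let $\ell\ne0$ be tame. There is $G\in GL_\mu(\Omega)$ such that the off-diagonal entries of $G[A]$ are tame and*
$$\|G\|\,\|G^{-1}\|\le\max(1,\|A\|/|\ell|)^{\mu-1}.$$

**Proof.** We first note the following fact.

$(*)$ *If $c$ is not tame, and $B$ and $G[B]$ both have norm $\le|c|$, then $B/c$ and $G[B]/c$ have the same residual characteristic polynomial.*

By elementary divisors, it suffices to check this for $G\in GL_\mu(O)$ and for diagonal $G$. In both cases $G[B]$ differs from a conjugate of $B$ by a tame matrix.

We argue by induction on $\mu$. We may assume that $\operatorname{tr}A=0$ and that $A$ is not tame. Put $\nabla v=v'-Av$, so that $\|\nabla v\|\le\|A\|\,\|v\|$. For each standard basis vector $m_i$, let
$$\nabla^{d_i}m_i=\sum_{j<d_i}b_{ij}\nabla^jm_i$$
be the first linear relation. Choose $c$ such that $|c|$ is the maximum of $|\ell|$ and of all $|b_{ij}|^{1/(d_i-j)}$.

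The vectors $c^{-j}\nabla^jm_i$, $j<d_i$, span a lattice $\mathbb M\supset O^\mu$, and they contain a basis $G_0$ of it. Put $B=G_0[A]$. Then
$$\|G_0\|\,\|G_0^{-1}\|\le\max(1,\|A\|/|c|)^{\mu-1},\qquad\|B\|\le\max(|c|,|c'/c|).$$
If $c$ is tame, we are done.

Otherwise, choose $i$ for which the maximum defining $|c|$ is attained. The differential submodule generated by $m_i$ meets $\mathbb M$ in a direct summand stable under $c^{-1}\nabla$. In the basis $(c^{-j}\nabla^jm_i)_j$, this operator reduces to a non-nilpotent companion matrix. By $(*)$, the reduction of $B/c$ is not nilpotent. Applying $(*)$ again gives $|c|\le\|A\|$. Moreover $\operatorname{tr}B=-(\det G_0)'/\det G_0$ is tame. So the reduction of $B/c$ has trace zero, and hence has two distinct eigenvalues.

After a gauge transformation in $GL_\mu(O)$, we have $B=B_1\oplus B_2+C$. Here $C$ is off-block and tame, and the reductions of $B_1/c$ and $B_2/c$ have disjoint spectra. Solve $[B_1\oplus B_2,X]=-C$ with $\|X\|\le\|C\|/|c|$. Then
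$$(1+X)[B]=B_1\oplus B_2+(1+X)^{-1}(CX-X').$$
Enlarge $\ell$, keeping it tame, so that it bounds $C$ and the logarithmic derivatives of the nonzero entries of $X$. The new error has norm at most $\|C\|\,|\ell/c|$. After $\mu$ such steps, the off-block part has norm at most $|\ell|\,|\ell/c|^\mu$.

Apply the induction hypothesis to the two blocks, with this last $\ell$. Scale the resulting matrices $G_1,G_2$ to norm one. Then $\|G_i^{-1}\|\le|c/\ell|^{\mu-1}$, so the off-block part stays tame. The total condition number is at most $(\|A\|/|c|)^{\mu-1}|c/\ell|^{\mu-1}$. □

**3.2. A model of the family.**

**Proposition 3.2.1.** *After ramification of $t$, there are a smooth surface $S$, a proper generically finite surjection $\pi:S\to(Y,Q)$, and a strict normal crossing divisor $D\supset\pi^{-1}(th=0)$ with the following properties.*

*i) The map $\pi$ is étale outside $D$ and factors through the blow-up of the ideal $(y,t^d)$. The set $\pi^{-1}(Q)$ is a connected curve.*

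*ii) Each $P\in\pi^{-1}(Q)$ has local coordinates of one of three types. The function $w$ serves as a coordinate on the fibres.*

| type | $t$ | $D$ | $w$ |
|---|---|---|---|
| smooth point | $x_1$ | $x_1=0$ | $x_2$ |
| cusp | $x_1$ | $x_1x_2=0$ | $\log x_2$ |
| node | $x_1x_2$ | $x_1x_2=0$ | $\log x_2$ |

*iii) There are finitely many meromorphic matrices $G$ on $S$, holomorphic and invertible outside $D$. At each $P$, one of them transforms (1.1.1) into*
$$dv/dw=(\Lambda+R)v,\qquad\Lambda=\operatorname{diag}(\lambda_j),\qquad R\text{ holomorphic}.$$
*The relative forms $\omega_j=\lambda_j\,dw$ are the diagonal entries of $G[A]\,dy$, and so are defined on all of $S$.*

*iv) At $P$, each nonzero function among $\lambda_j$, $\lambda_j-\lambda_l$ and $t^a(\lambda_j-\lambda_l)$ is a unit times a monomial in the local equations of $D$. Its exponents are all $\ge0$ or all $\le0$.*

**Proof.** Let $\Omega$ be an algebraic closure of the fraction field of $\mathbf C\{t,y\}$, with the derivation $\partial_y$. For each valuation ring $O\supset\mathbf C\{t,y\}$ of $\Omega$, Lemma 3.1.1 gives a matrix $G$ such that $G[A]$ has off-diagonal entries $cg'/g$ with $c\in O$. The same $G$ works for every valuation ring containing these $c$. By quasi-compactness of the Zariski–Riemann space, finitely many $G$ suffice.

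Take a finite extension containing all the elements used. Choose a regular model of it, dominating the blow-up in i), on which every $c$ defines a morphism to $\mathbf P^1$. Arrange that $D$ contains the divisors of $th$, of $dt\wedge dy$, of the $g$, of the entries of $G^{\pm1}$, and of the diagonal entries of $G[A]$ and their differences.

At $P$, choose a valuation ring dominating the local ring. The corresponding $c$ are regular at $P$, and the forms $dg/g$ are logarithmic. This gives iii). Blow-ups of crossing points separate zeros from poles, which gives iv). Semistable reduction [KKMS] gives ii). The last two operations are toroidal, so they preserve the sheaf of relative logarithmic forms, and hence iii) and iv). Finally, $\pi^{-1}(Q)$ is connected by Stein factorization, since $\mathbf C\{t,y\}$ is henselian. □

The letter $E$ will denote a component of $\{t=0\}\subset S$, and $E^\circ$ the complement in $E$ of the nodes and cusps. The compact components make up $\pi^{-1}(Q)$. There is at least one noncompact component, and the dual graph is connected. We write $r_j(E)$ for the pole order of $\lambda_j$ along $E$, which may be negative or $-\infty$.

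**3.3. Choice of the sequence.** Let $\mathcal C$ be the countable set of nonzero numbers among the following:

- the values at the nodes and cusps of the units in 3.2.1 iv);
- the leading coefficients of the eigenvalues of the matrices $J$ in (2.2.1);
- for compact $E$, the integrals of the forms $(t^{r_j(E)}\omega_j)|_E$ along loops in $E^\circ$, and along paths joining two nodes or cusps at which the form is holomorphic.

We fix $(t_\nu)$ as in 2.3.3, with $\vartheta$ chosen so that

$$ce^{-ir\vartheta}\notin\mathbf R\cup i\mathbf R\qquad\text{for all }c\in\mathcal C\text{ and all integers }r\ge1.\tag{3.3.1}$$

## 4. Norms, and their defect of rationality

**4.1. A valued field.** Fix a nonprincipal ultrafilter on the indices $\nu$. From now on, limits and estimates for sequences are taken along it, and $t$ stands for $(t_\nu)$.

Let $\mathbf K$ and ${}^*\mathbf R$ be the ultrapowers of $\mathbf C$ and $\mathbf R$. An element of ${}^*\mathbf R$ is *negligible* if it is $o(|t|^{-a})$. Let $\Gamma$ be the ordered quotient of ${}^*\mathbf R$ by the negligible elements. For $\xi\in\mathbf K$, let $\lg\xi\in\Gamma\cup\{-\infty\}$ be the class of $\log|\xi|$. Then $-\lg$ is a valuation. By 2.3.3, *evaluation at $t$ embeds $\kappa$ in $\mathbf K$ as a trivially valued subfield.*

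We write norms additively. A *norm* on $\mathbf K^\mu$ is a function $L$ admitting an *orthogonal basis* $(f_j)$, which means that
$$L\Big(\sum\xi_jf_j\Big)=\max_j\big(\lg\xi_j+L(f_j)\big),\qquad L(f_j)\in\Gamma.$$
The dual norm $L^*$ has orthogonal basis $(f_j^*)$, with $L^*(f_j^*)=-L(f_j)$.

A norm defines a filtration by $\kappa$-subspaces. So every finite-dimensional $\kappa$-subspace has an *adapted* basis $(e_s)$, for which $L(\sum c_se_s)=\max_{c_s\ne0}L(e_s)$ when $c_s\in\kappa$.

**4.2. The defect.** Give $\mathbf K^\mu\otimes_\kappa(\mathbf K^\mu)^*$ the tensor product filtration. For an adapted family $(e_s)$, the degree of $\sum e_s\otimes\varphi_s$ is $\max(L(e_s)+L^*(\varphi_s))$. The element $\iota=\sum e_s\otimes e_s^*$, formed with a basis of $\kappa^\mu$, does not depend on that basis.

**Definition 4.2.1.** The *defect* $\Delta(L)$ is the degree of $\iota$.

The defect is invariant under $GL_\mu(\kappa)$. For every basis of $\kappa^\mu$ we have
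$$\Delta(L)\le\max_s\big(L(e_s)+L^*(e_s^*)\big),\tag{4.2.1}$$
with equality if the basis is adapted. In particular $\Delta(L)\ge0$.

**Lemma 4.2.2.** *Fix a basis $(f_j)$ of $\mathbf K^\mu$, and let $L$ range over the norms for which it is orthogonal.*

*i) There are constants $c_{jl}\in\Gamma\cup\{-\infty\}$, independent of $L$, such that*
$$\Delta(L)=\max_{j,l}\big(c_{jl}+L(f_j)-L(f_l)\big).$$

*ii) Suppose that $(f_j)$ splits a flag defined over $\kappa$. If some step of the flag contains $f_l$ but not $f_j$, then $c_{jl}=-\infty$.*

*iii) There are a basis $(e_j)$ of $\kappa^\mu$ and constants $\gamma_j\in\Gamma$ such that, for every $L$ with $\Delta(L)=0$, the basis $(e_j)$ is orthogonal and $L(e_j)=L(f_j)+\gamma_j$.*

**Proof.** i) The tensor product is the filtered direct sum of the spaces $\mathbf Kf_j\otimes_\kappa\mathbf Kf_l^*$. Each is a copy of $\mathbf K\otimes_\kappa\mathbf K$, shifted by $L(f_j)-L(f_l)$. Let $c_{jl}$ be the degree in $\mathbf K\otimes_\kappa\mathbf K$ of the corresponding component of $\iota$.

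ii) Write $\iota$ in a basis of $\kappa^\mu$ which splits the flag. The component in question is then visibly zero.

iii) If $\Delta(L)=0$, an adapted basis of $\kappa^\mu$ satisfies $L^*(e_s^*)\le-L(e_s)$, so it is orthogonal over $\mathbf K$. It remains to find one basis that works for all such $L$.

Choose an adapted basis $(\xi_s)$ of the $\kappa$-span of the coordinates of the $f_j$. Write $f_j=\sum_s\xi_se_{js}$ with $e_{js}\in\kappa^\mu$. If $L$ has an orthogonal basis in $\kappa^\mu$, computing in that basis gives $L(\xi_se_{js})\le L(f_j)$.

Expand $\det(f_j)$. For some choice $f_j'=\xi_{s(j)}e_{j,s(j)}$, independent of $L$, we have $\lg\det(f'_j)\ge\lg\det(f_j)$. Write $f'_j=\sum_iT_{ij}f_i$. Then $\lg T_{ij}\le L(f_j)-L(f_i)$ and $\lg\det T\ge0$. By Cramer's rule, $T^{-1}$ satisfies the same entrywise bounds. Hence $(f'_j)$ is orthogonal and $L(f'_j)=L(f_j)$. Take $e_j=e_{j,s(j)}$. □

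## 5. Charts, and the norms defined by the solutions

**5.1. A splitting lemma.** Let $\Pi$ be a closed parallelogram in the $w$-plane, with sides parallel to $1$ and to a nonreal number $\beta$ of modulus one. We allow $\Pi$ to be unbounded on the left. Fix $w_0\in\Pi$.

**Lemma 5.1.1.** *There is a constant $C_\mu$ with the following property. Let $\Lambda=\operatorname{diag}(\lambda_j)$ and $R$ be holomorphic on $\Pi$, with $\|R\|\le\rho$ and $\rho>0$. Whenever $\lambda_j\not\equiv\lambda_l$, assume that*

- *$|\operatorname{Re}\beta(\lambda_j-\lambda_l)|\ge C_\mu\rho$ on $\Pi$;*
- *$|\operatorname{Re}(\lambda_j-\lambda_l)|\ge C_\mu\rho$ on the horizontal sides.*

*Then $v'=(\Lambda+R)v$ has a fundamental matrix $We^\Phi$, where $\Phi$ is diagonal, $\Phi'=\Lambda$, and*
$$\log\|W^{\pm1}\|=O(1+\rho|w-w_0|).$$

**Proof.** Group equal $\lambda_j$ into blocks. For $j,l$ in different blocks, put $\psi=\Phi_j-\Phi_l$. There is a corner $w_{jl}$, possibly at infinity, from which every point can be reached by following first a horizontal side and then a segment parallel to $\beta$, with $\operatorname{Re}\psi$ decreasing at rate at least $C_\mu\rho$. Therefore
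$$g\longmapsto\int_{w_{jl}}^we^{\psi(w)-\psi(s)}g(s)\,ds$$
is a right inverse of $\partial-\psi'$, of norm at most $1/(C_\mu\rho)$ on bounded holomorphic functions.

For $C_\mu$ large, contraction gives a solution of (2.1.1) with $\|X\|\le1/2$. The remainder $(R+RX)^{\rm diag}$ commutes with $\Lambda$ and is $O(\rho)$. Gronwall's inequality finishes the proof. □

**5.2. Charts.** We apply this near $P\in\pi^{-1}(Q)$, on the fibres over the ray $\arg t=\vartheta$. First absorb into $R$ the differences $\lambda_j-\lambda_l$ which are holomorphic at $P$. By 3.2.1 iv), the other differences tend to infinity at $P$.

At a node or cusp, such a difference has the form $u\,t^{-r}e^{sw}$ with $u$ a unit. Its argument is close to
$$\arg u(P)-r\vartheta+s\operatorname{Im}w.$$
If $s=0$, then $r\geq1$, and this direction is not imaginary by (3.3.1). Given $\theta_0$, choose $\beta$ general, then $\eta$ small, then $\varepsilon_0$ small. Lemma 5.1.1 then applies on the strip $|\operatorname{Im}w-\theta_0|\le\eta$, cut parallel to $\beta$ at $|x_2|\asymp\varepsilon_0$ and, for a node, also at $|x_1|\asymp\varepsilon_0$. At a smooth point, the lemma applies on a small parallelogram after a rotation of $x_2$.

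We call these families of parallelograms *charts*. By compactness we can keep finitely many of them, and find $\eta_0>0$, with the following property. Over the ray, every point of $S\setminus D$ close to $\pi^{-1}(Q)$ is the centre of a $w$-disc of radius $\eta_0$ contained in a chart. Near a node or cusp, this chart can be taken among those centred there. As $t\to0$, a chart has a connected *trace* on $E^\circ$ for each $E$ through its centre.

A *point* $p$ will now mean a sequence $(p_\nu)$ in one chart, with $p_\nu$ over $t_\nu$. In a cusp we also require $|x_2(p)|\ge|t|^M$ for some fixed $M$. At such points, $w$ and $\log\|G^{\pm1}\|$ are $O(\log(1/|t|))$.

**5.3. The norms $L_p$.** Let $F$ be the multivalued fundamental matrix with $F(t,y_0)=1$. Choose a branch on each chart, continuously along the ray. The charts are bounded subanalytic families, so their intersections have finitely many components. On each component, two branches differ by a fixed element of $GL_\mu(\kappa)$. The same holds for branches on any other bounded subanalytic family.

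For $v\in\mathbf K^\mu$, let $L_p(v)\in\Gamma\cup\{-\infty\}$ be the class of $\log\|F(p)v\|$. By 5.1.1, each chart has a basis $(f_j)$ of $\mathbf K^\mu$ such that

$$L_p\Big(\sum\xi_jf_j\Big)=\max_j\big(\lg\xi_j+\operatorname{Re}\Phi_j(p)\big),\qquad d\Phi_j=\omega_j,\tag{5.3.1}$$

at all its points. The terms absorbed into $R$ change the $\Phi_j$ only negligibly.

The defect $\Delta(p)=\Delta(L_p)$ is independent of the chart. By 4.2.2, on each chart
$$\Delta(p)=\max_{j,l}\big(c_{jl}+\operatorname{Re}(\Phi_j-\Phi_l)(p)\big).\tag{5.3.2}$$

Gronwall's inequality gives two further facts.

**(a)** At every point, $\log\|F(p)^{\pm1}\|\le|t|^{-N}$ for some $N$. Indeed, up to $GL_\mu(\kappa)$, the branch is reached by a path of bounded length whose distance from the poles is at least a fixed power of $|t|$.

**(b)** If $y(p)$ does not tend to $0$, then $F(p)^{\pm1}$ is bounded up to $GL_\mu(\kappa)$. Hence $\Delta(p)=0$, and $L_p$ vanishes on $\kappa^\mu\setminus\{0\}$.

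## 6. Vanishing of the defect

**6.1. At the cusps.** This is where the Stokes flags are used.

**Lemma 6.1.1.** *For $M$ large, $\Delta$ is constant on the points of a given cusp with $|x_2|\le|t|^M$.*

**Proof.** Suppose that the curve $x_2=0$ does not lie over $h=0$. For $M$ large, transport across $|x_2|\le|t|^M$ is bounded, and the assertion follows.

Suppose that it lies over $y=z_i(t)$. We use (2.2.1). For an eigenvalue $\gamma$ of $J$, the element $e^{2\pi i\gamma}$ is algebraic over the trivially valued field $\kappa$. So $\operatorname{Im}\gamma$ is negligible. By (3.3.1), $\gamma$ has pole order less than $a$. Thus $\|J\|=O(|t|^{1-a})$.

Take $M_0$ large and $|x|\le|t|^{M_0}$. Then $xB$ is bounded, and the gauge matrix and its inverse are bounded by powers of $1/|x|$. Each nonzero $q_j-q_l$ is equivalent to its leading monomial, which is much larger than $|t|^{1-a}$.

Lemma 5.1.1 therefore applies, with $w=\log x$ and $\rho=O(|t|^{1-a})$, on narrow sectors with ordinary edges reaching $x=0$. Finitely many of them cover all directions. On each one we obtain (5.3.1) and (5.3.2) with $\Phi_j=q_j$, because $\rho\log(1/|t|)$ is negligible.

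For fixed $t$, the matrices $W^{\pm1}$ have moderate growth as $x\to0$. Hence $(f_j)$ splits the Stokes flags of both edges, and these flags are defined over $\kappa$. By 4.2.2 ii), a term of (5.3.2) with $q_j\ne q_l$ can occur only if $q_j<q_l$ on both edges. In that case, throughout the sector,
$$\operatorname{Re}(q_j-q_l)\le-|t|^{N}|x|^{-1}$$
for some $N$.

Evaluating at $|x|=|t|^{M_0+1}$ and using (4.2.1) and 5.3(a), we get $c_{jl}\le|t|^{-N'}$. So all these terms are negative once $|x|$ is below a sufficiently high power of $|t|$. Since $\Delta\ge0$, only the constant terms with $q_j=q_l$ contribute there. The constants of adjacent sectors agree, because the sectors overlap. □

**6.2. The maximum principle.**

**Theorem 6.2.1.** *We have $\Delta(p)=0$ at every point.*

**Proof.** Lift the finite $c_{jl}$ to ${}^*\mathbf R$. Once the cusps are cut off as in 6.1.1, each chart is compact for each $\nu$. Hence $\Delta$ attains a maximum at some point $p_0$. Let $m\in{}^*\mathbf R$ lift this maximum. If $y(p_0)\not\to0$, we are done by 5.3(b). So assume that $p_0$ tends to a point of $\pi^{-1}(Q)$. Put
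$$U(p)=\lim|t|^a(\Delta(p)-m)\in[-\infty,0],\qquad g_{jl}=|t|^a\big(c_{jl}+\operatorname{Re}(\Phi_j-\Phi_l)-m\big).$$
The $g_{jl}$ are harmonic, and their suprema on the truncated charts are at most $o(1)$.

*Step 1: $U$ is constant along each $E^\circ$.* By Harnack's inequality, on the interior of the trace of a chart each $g_{jl}$ converges locally uniformly to a harmonic function or to $-\infty$. Thus, for compact $E$, the function $U$ induces a nonpositive function on $E^\circ$ which is subharmonic or identically $-\infty$. Since $E^\circ$ is a compact curve minus finitely many points, this function is a constant $U_E$. For noncompact $E$, 5.3(b) gives the constant $U_E=-\lim|t|^am$.

*Step 2: passing through a node or cusp $P$.* Let $\varepsilon>0$ be small. Suppose that $U(p)=0$ at a point with $|x_1|,|x_2|\le\varepsilon$. We claim that $U_E\ge-C\varepsilon$ for each $E$ through $P$, with $C$ independent of $\varepsilon$.

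Choose a chart at $P$ containing the $\eta_0$-disc around $p$, and a pair $j,l$ with $g_{jl}(p)\to0$. Harnack's gradient estimate gives $t^a(\lambda_j-\lambda_l)(p)\to0$. So $t^a(\lambda_j-\lambda_l)$ cannot have a holomorphic inverse. By 3.2.1 iv), it is holomorphic and vanishes at $P$. Hence
$$|dg_{jl}|\le C(|x_1|+|x_2|)\,|dw|.$$
Integrate horizontally from $p$ to the point where the coordinate on $E$ has modulus $\varepsilon$. The variation of $g_{jl}$ is at most $2C\varepsilon+O(|t|\log(1/|t|))$. This proves the claim.

*Step 3.* The limit of $p_0$ lies in some $E^\circ$, or is a node or a cusp. In each case some $U_E$ is zero, by Step 1 or Step 2. Step 2 also shows that if $U_E=0$, then $U_{E'}=0$ for every neighbour $E'$ of $E$. By connectedness we reach a noncompact component. Therefore $\lim|t|^am=0$. □

**Corollary 6.2.2.** *On each chart there are harmonic functions $\chi_j=\operatorname{Re}\Phi_j+\gamma_j$, with $\gamma_j\in{}^*\mathbf R$, such that the multiset of classes of the $\chi_j(p)$ in $\Gamma$ is independent of the chart.*

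**Proof.** By 4.2.2 iii), we can choose the $\gamma_j$ so that these classes are the jumps of the filtration induced by $L_p$ on $\kappa^\mu$. These jumps are invariant under $GL_\mu(\kappa)$. □

## 7. Semicontinuity of the irregularity

**7.1. Statement.**

**Theorem 7.1.1.** *Let $\alpha>0$, and suppose that the monodromy data of (1.1.1) are $\exp o(\delta^{-\alpha})$. Then, for $1\le k\le\mu$,*
$$I_{k,0}<\sum_{i=1}^bI_{k,i}+k\alpha.$$

**Corollary 7.1.2.** *i) If the data are $\exp o(\delta^{-1/\mu})$, the irregularity of the special fibre is at most the sum of the irregularities of a nearby fibre.*

*ii) If the hypothesis holds for every $\alpha>0$, for instance if the data have polynomial growth, then $I_{k,0}\le\sum_iI_{k,i}$ for all $k$.*

In the situation of 1.1, the function $i(\nabla,x)$ is therefore lower semicontinuous as soon as the condition in i) holds at each confluence over each disc in $X$. By 2.3.2, this includes [A, 7.1.2]. Part ii) also includes [A, 6.1.3].

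**Corollary 7.1.3.** *Suppose that the singularities are regular for $t\ne0$, and that the special fibre has Poincaré–Katz rank $\rho>0$. Then some monodromy matrix satisfies $\|M(t)\|\ge\exp(c\,\delta(t)^{-\rho})$, with $c>0$, along a sequence $t\to0$ of bounded argument.*

**Proof.** The Stokes flags are trivial. If the conclusion failed, 7.1.1 with $k=1$ and $\alpha=\rho$ would give $\rho<\rho$. □

It suffices to prove 7.1.1 for rational $\alpha$. For irrational $\alpha$, approximation from above gives the weak inequality, and equality is impossible because slopes are rational. After ramifying $t$, the number $a=d\alpha$ is an integer, and §§3–6 apply.

**7.2. Orders and primitives.** Consider a chart whose centre lies on $E$. Let $n_j(E)$ be the largest integer $n\ge a$ for which $\lim|t|^n\chi_j$ is not identically zero on the trace, and let $\bar\chi_j$ be that limit. Such $n$ are bounded above by 5.3(a). If there is no such $n$, put $n_j(E)=a-1$ and $\bar\chi_j=0$.

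Since $d\chi_j=\operatorname{Re}\omega_j$, we always have
$$n_j(E)\ge\max(r_j(E),\,a-1).\tag{7.2.1}$$
If $n=n_j(E)\ge a$, there are two possibilities. Either $\bar\chi_j$ is a nonzero constant, possibly infinite, or $n=r_j(E)$ and $\bar\chi_j$ is a nonconstant harmonic function with
$$d\bar\chi_j=\operatorname{Re}\big(e^{-in\vartheta}\bar\omega_j\big),\qquad\bar\omega_j=(t^n\omega_j)|_E.\tag{7.2.2}$$
For noncompact $E$, all the $n_j(E)$ equal $a-1$, by 5.3(b).

**Lemma 7.2.1.** *Let $E$ be compact.*

*i) The $\bar\chi_j$ extend to single-valued functions on $E^\circ$. The multiset of pairs $(n_j(E),\bar\chi_j)$ is independent of the chart.*

*ii) If $\bar\chi_j$ is nonconstant, then $\bar\omega_j=d\phi_j$ for a meromorphic function $\phi_j$ on $E$ with no pole in $E^\circ$. One can choose $\phi_j$ so that $\bar\chi_j$ has a nonzero limit at each node or cusp $P$ where $\operatorname{ord}_P\phi_j=0$.*

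**Proof.** Take two charts over a small disc of $E^\circ$, with functions $\chi_j$ and $\chi'_l$. If $\omega_j-\omega'_l$ has pole order less than $a$ along $E$, then $\chi_j-\chi'_l$ is constant up to negligible terms. If its pole order is $r\ge a$, then $\lim|t|^r(\chi_j-\chi'_l)$ is infinite or nonconstant harmonic. In that case $\chi_j-\chi'_l$ is negligible only over a nowhere dense subset of the disc.

Apply 6.2.2 at a point outside these finitely many subsets. The permutation which matches the values there matches the functions on the whole disc, up to negligible terms. So the multiset of germs $(n_j(E),\bar\chi_j)$ is independent of the chart, and it is stable under continuation in $E^\circ$.

By (7.2.2), continuation along a loop adds a real constant to a nonconstant $\bar\chi_j$. The multiset is finite, so this constant is zero. This proves i).

By (3.3.1), the periods of $\bar\omega_j$ then vanish, and $\bar\omega_j$ has a meromorphic primitive. Consider the nodes and cusps at which $\bar\omega_j$ is holomorphic and $\bar\chi_j$ vanishes. By (7.2.2) and (3.3.1), the primitive takes the same value at all of them. Normalize this value to be $0$. □

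When $\bar\chi_j$ is constant, we put $\phi_j=1$.

**Lemma 7.2.2.** *Let $P$ be a node or cusp on a compact component $E=\{x_1=0\}$, and use a chart at $P$.*

*i) At a node, with $E'=\{x_2=0\}$, we have $n_j(E')\ge n_j(E)-\operatorname{ord}_P\phi_j$.*

*ii) At a cusp, with $T=\{x_2=0\}$, the pole order $r_j(T)$ of $\lambda_j$ along $T$ satisfies $\max(0,r_j(T))\ge-\operatorname{ord}_P\phi_j$.*

**Proof.** Put $n=n_j(E)$ and $s=\operatorname{ord}_P\phi_j$.

Suppose $s\ne0$. Then $(t^n\lambda_j)|_E=x_2\,d\phi_j/dx_2$ has order $s$ at $P$. Since $\lambda_j$ is a unit times a monomial, we get $r_j(E')=n-s$ at a node and $r_j(T)=-s$ at a cusp. Both assertions follow, using (7.2.1).

Suppose $s=0$. Then ii) is trivial. By (7.2.1), so is i), unless $n\ge a$ and $r_j(E')<n$. In that case $t^n\lambda_j=O(x_2)$. Hence $|t|^n\chi_j$ varies by $O(\varepsilon)$ on the part $|x_2|\le\varepsilon$ of the chart. Since $\bar\chi_j$ has a nonzero limit at $P$, the limit of $|t|^n\chi_j$ on $E'$ is nonzero. Thus $n_j(E')\ge n$. □

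**7.3. Proof of 7.1.1.** Let $H(E)$ be the sum of the $k$ largest $n_j(E)$. For a curve $T$ as in 7.2.2 ii), let $H(T)$ be the sum of the $k$ largest numbers $\max(0,r_j(T))$. Slopes are multiplied by the ramification index under pull-back, so 2.1.1 i) gives
$$H(T)=\sum_iI_{k,i}\operatorname{ord}_T(y-z_i).$$

Let $E$ be compact. Choose $k$ of its pairs $(n_j(E),\bar\chi_j)$ with the largest $n_j(E)$. Sum the inequalities of 7.2.2 over these pairs and over all nodes and cusps $P$ of $E$. This gives
$$\sum_{\rm nodes}\big(H(E')-H(E)\big)+\sum_{\rm cusps}H(T)\ \ge\ -\sum_j\sum_P\operatorname{ord}_P\phi_j\ \ge\ 0.\tag{7.3.1}$$
The last inequality holds because every pole of $\phi_j$ is among the points $P$.

If $H$ is replaced by the order of $y-z_i$, the left side of (7.3.1) is the degree of a principal divisor on $E$, and so it vanishes. Therefore the function
$$E\longmapsto H(E)-\sum_iI_{k,i}\operatorname{ord}_E(y-z_i)$$
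is subharmonic at every compact vertex of the dual graph. It equals $k(a-1)$ at the noncompact vertices. By the maximum principle, it is at most $k(a-1)$ everywhere.

By 3.2.1 i), there is a component $E_*$ on which $y/t^d$ is nonconstant. Then $\operatorname{ord}_{E_*}(y-z_i)=d$ for all $i$, and so
$$H(E_*)\le d\sum_iI_{k,i}+k(a-1).\tag{7.3.2}$$

It remains to bound $H(E_*)$ from below. Let $\Sigma$ be the sum of the $k$ largest slopes of $y\partial_y-yA$ for the valuation $\operatorname{ord}_{E_*}$. The form $dy/y$ generates the relative forms at a general point of $E_*$. By 2.1.1 i) and (7.2.1), $\Sigma\le H(E_*)$.

On $\mathbf C\{t,y\}$, this valuation is monomial, with weights $1$ and $d$. Also $\operatorname{ord}_{E_*}h=d\operatorname{ord}_yh(0,y)$. It follows that
$$\operatorname{ord}_{E_*}g\le d\operatorname{ord}_yg(0,y)\qquad\text{for all }g\in\mathbf C\{t,y\}[1/h].$$
Applying this to the minors of 2.1.1 ii) gives $d\,I_{k,0}\le\Sigma$. Together with (7.3.2),
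$$I_{k,0}\le\sum_iI_{k,i}+\frac{k(a-1)}d<\sum_iI_{k,i}+k\alpha.\qquad\square$$

## 8. On the hypothesis of the theorem

**8.1. The growth rate is optimal.** For integers $\mu,j\ge1$, consider the companion system of
$$(y\partial_y)^\mu u=\frac{u}{y^j-t^j}.$$
For $t\ne0$ its poles are simple, and $\delta\asymp|t|$. For $t=0$ all its slopes equal $j/\mu$. With $\alpha=j/\mu$, we therefore have
$$I_{k,0}=\sum_iI_{k,i}+k\alpha\qquad\text{for every }k.$$

Let $\arg t$ be bounded. A fixed loop can be represented by radial segments and a bounded number of arcs, along which $|y|\gtrsim|t|$ and $|y^j-t^j|\gtrsim|y|^j$. Multiply the coordinate $(y\partial_y)^lu$ by $y^{l\alpha}$. The matrix of $y\partial_y$ becomes $O(|y|^{-\alpha})$ along the loop, and Gronwall's inequality gives $\log\|M(t)\|\le C\delta^{-\alpha}$.

Thus $o$ cannot be replaced by $O$ in 7.1.1. The case $j=1$ shows the same for 7.1.2 i), in every rank.

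**8.2. The Stokes flags cannot be omitted.** Put $s=1/(y^2-t^2)$. Pull back the Weber equation
$$d^2v/ds^2=8s(1+2t^2s)\,v$$
by $s$, and put $u=e^{2ys^2}(v,\,dv/ds)$. This gives a system (1.1.1) of rank two. The solutions $v$ are entire in $(t,s)$. So the system has a single-valued fundamental matrix, holomorphic and invertible off $h=0$, and its monodromy is trivial.

For $t\ne0$, the exponential factors of the Weber equation are $\pm(2ts^2+s/t)$. Near $y=\pm t$ we have $y=\pm t\sqrt{1+1/(t^2s)}$, and therefore
$$2ys^2=\pm(2ts^2+s/t)+O(1).$$
Each of the two poles thus has slopes $(2,0)$, and the total irregularity is $4$.

For $t=0$, the exponential factors are $(2\pm\tfrac{4\sqrt2}{3})\,y^{-3}$. The irregularity is $6$, which is the largest value allowed by Deligne's inequality.

**8.3. Constant data up to conjugacy do not suffice.** With the same $s$, consider
$$A=\begin{pmatrix}0&-s^2\\-s&ys\end{pmatrix}.$$
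For $t\ne0$, a basis of solutions is
$$e^{\pm\phi}\big(1,\ \pm\sqrt{y^2-t^2}\big),\qquad\phi=\frac{y}{t^2\sqrt{y^2-t^2}}.$$
The system therefore comes from an integrable connection with poles along $t(y^2-t^2)=0$. Each of the two poles has slopes $(\frac12,\frac12)$, so the total irregularity is $2$. For $t=0$, the exponential factors are $\pm1/(2y^2)$, and the irregularity is $4$.

Here the monodromy exchanges two solutions whose sizes at $y_0$ are $|e^{\pm1/t^2}|$. It is constant up to conjugacy, but its entries grow exponentially. So it is essential in 2.3.1 that the data be read in a frame which extends across $t=0$.
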